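\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\A}{{\cal A}}
\newcommand{\ox}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\kx}{k\langle x\rangle}
\newcommand{\no}[1]{\medskip{\bf #1}}

\title{Degree-Free Bounds for Matrix Identities:\\
Bounded Width and Sums of Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A product of $w\times w$ matrices of homogeneous linear forms in noncommuting variables is shown to attain its noncommutative rank on matrices whose size depends only on $w$, however many factors there are. It is also shown that a nonzero sum of $K$ products of arbitrary polynomials of degree at most $\delta$ is not an identity of the matrices of size $K(\lfloor\delta/2\rfloor+1)$. This gives a randomized polynomial-time black-box identity test for non-homogeneous $\Sigma\Pi^*\Sigma$ circuits.
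\end{abstract}

\section{Introduction}

A nonzero noncommutative polynomial of degree $m$ takes a nonzero value on $n\times n$ matrices as soon as $2n>m$ ([2]). Bogdanov and Wee [6] made this the basis of a randomized identity test. A circuit, however, may compute a polynomial whose degree is exponential in its size. This leads to the problem, raised in [6] and [3], of bounding $n$ by the complexity of the polynomial instead of its degree.

Arvind, Joglekar, Mukhopadhyay and Raja [3] obtained a bound logarithmic in the number of monomials. They also showed that $n=K$ suffices for a sum of $K$ products of homogeneous linear forms, that is, for a homogeneous $\Sigma\Pi^*\Sigma$ circuit. Bharadwaj and Raja [5] treated $+$-regular circuits of constant depth. Lakhani and Saxena [14] treated homogeneous circuits of constant depth and unbounded fan-in, with a bound polylogarithmic in the size. These results do not cover branching programs of width bounded by a constant. The results on circuits also require homogeneity, which leaves open the case of sums of products of affine forms. We settle both cases, with bounds in which the degree does not appear.

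The main result concerns a product $P=M_1\cdots M_m$ of matrices of homogeneous linear forms, each having at most $w$ rows and columns. The noncommutative rank of $P$ is the largest normalized rank of its matrix evaluations. For a single factor it is attained on matrices of size at most $w$, by Derksen and Makam [7]; see [12] for a recent refinement when the coefficients have low rank. Linearizing the product gives the bound $wm$. We show that the dependence on $m$ can be removed: the size $2^{O(w^5\log w)}$ suffices. Consequently the homogeneous identities of $n\times n$ matrices have width tending to infinity with $n$, whatever their degree. Here width is meant in the sense of Nisan [15]. Another consequence is that finitely generated semigroups of homogeneous matrices over a free algebra are linear.

Without homogeneity, width alone gives no bound, because every polynomial is an entry of a product of $3\times3$ affine matrices ([4]). For sums of products we prove that homogeneity is not needed. A nonzero sum of $K$ products of polynomials of degree at most $\delta$ is nonzero on matrices of size $K(\lfloor\delta/2\rfloor+1)$. For affine factors this is the same size $K$ which [3] obtains for homogeneous ones. We do not solve the problem for general circuits.

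Both proofs evaluate on block upper triangular matrices, whose corners contain difference quotients and products of matrix coefficients (Taylor [17], Voiculescu [18]). For ranks this takes the form of a Wong sequence ([9], [10], [11]). The new point is a bound on the length of that sequence which does not depend on the number of factors. It is combined with a descent on rank of the kind used in the factorization theorems of Jacob [13] and Simon [16].

There are six more sections.

Section 2 recalls the facts we need about generic matrices.

Section 3 introduces chains of linear matrices and the cuts which bound their rank.

Section 4 defines Wong sequences with boundary conditions, which we call processes.

Section 5 bounds the number of times at which a process changes.

Section 6 proves the rank theorem and its corollaries.

Section 7, which uses only section 2, treats sums of products.

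\section{Preliminaries on Generic Matrices}

{\bf 2.1.} Throughout, $k$ is an infinite field of any characteristic. A finite field should first be replaced by an infinite extension. We write $\kx$ for the free algebra on $x_1,\dots,x_d$, where $d\geq2$, and $\M_n$ for the $n\times n$ matrices over $k$. None of the bounds will depend on $d$.

A polynomial is an {\em identity} of $\M_n$ if it vanishes on $\M_n^d$. It is then an identity of all smaller matrix algebras, and its homogeneous components are identities too.

Let $X=(X_1,\dots,X_d)$ be $n\times n$ matrices whose entries $\xi$ are independent commuting indeterminates. We use two classical results ([1], [2], see also [8]).

\no{2.2. Theorem.} (i) {\em The $k$-algebra generated by $X_1,\dots,X_d$ is contained in a division subring of $\M_n\ox k(\xi)$.}

(ii) {\em A nonzero identity of $\M_n$ has degree at least $2n$.}

\no{2.3.} Let $D=D_n$ be the smallest division ring as in (i). We call $n$ the {\em level}. For $\lambda\in k^\times$, the substitution $\xi\mapsto\lambda\xi$ induces a $k$-automorphism $\theta_\lambda$ of $D$ with $\theta_\lambda(X_\nu)=\lambda X_\nu$.

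If $P$ is a matrix over $\kx$, let $r_n(P)$ be the rank of $P(X)$ over $D_n$. By Gaussian elimination over $D_n$, its rank over $k(\xi)$ is $nr_n(P)$. Hence
\begin{equation}
n\,r_n(P)=\max_{Y\in\M_n^d}{\rm rank}\,P(Y).
\end{equation}
Direct sums show that $r_{cn}(P)\geq r_n(P)$ for all integers $c\geq1$. The {\em noncommutative rank} of $P$ is $\max_nr_n(P)$.

\no{2.4.} For a $k$-vector space $V$, let $DV$ denote the left $D$-vector space $D\ox_kV$. The {\em support} $[S]$ of a subset $S\subset DV$ is the smallest $k$-subspace $U\subset V$ with $S\subset DU$. It is spanned by the vectors $(\varphi\ox{\rm id})(s)$, where $s\in S$ and $\varphi:D\to k$ is $k$-linear. Thus taking supports commutes with applying a $k$-linear map to $V$.

A {\em linear matrix} from $V$ to $V'$ is an expression $M=\sum_\nu A_\nu x_\nu$, where the $A_\nu:V\to V'$ are $k$-linear maps, written on the right. It defines the $D$-linear map
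\[
DV\to DV',\qquad (a\ox v)M=\sum_\nu aX_\nu\ox vA_\nu .
\]
For a subspace $U\subset V$ we put $U\A=\sum_\nu UA_\nu$, so that $(DU)M\subset D(U\A)$.

\section{Chains and Cuts}

{\bf 3.1. Definition.} {\em A chain on an interval of integers $[a,b]$ consists of finite-dimensional $k$-spaces $V_j$ $(a\leq j\leq b)$ and linear matrices $M_j=\sum_\nu A_{j\nu}x_\nu$ from $V_{j-1}$ to $V_j$ $(a<j\leq b)$. Its width is $\max_j\dim V_j$.}

\medskip
The elements of $[a,b]$ are called {\em positions}. We write $U\A_j=\sum_\nu UA_{j\nu}$, $P_{ij}=M_{i+1}\cdots M_j$ and $r_n(i,j)=r_n(P_{ij})$. The empty product $P_{ii}$ is the identity.

\no{3.2. Definition.} {\em A cut of the chain is a family of subspaces $U_j\subset C_j\subset V_j$ such that
\[
C_a=V_a,\qquad U_b=0,\qquad U_{j-1}\A_j\subset C_j\quad(a<j\leq b).
\]
Its capacity is $\sum_j\dim(C_j/U_j)$. The least capacity of a cut of the chain restricted to $[i,j]$ is denoted by $\rho(i,j)$.}

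\medskip
Cuts are the shrunk subspaces ([9]) of the following linearization. Put
\[
E=\bigoplus_{a\leq j<b}V_j,\qquad E'=\bigoplus_{a<j\leq b}V_j,
\]
and define $L:DE\to DE'$ by $(sL)_j=s_j-s_{j-1}M_j$, with the convention $s_b=0$. The map $s\mapsto s_a$ identifies the kernel of $L$ with that of $P_{ab}$. Therefore
\begin{equation}
\dim_D{\rm Ker}\,L=\dim V_a-r_n(a,b).
\end{equation}

\no{3.3. Lemma.} (i) {\em $r_n(a,b)\leq\rho(a,b)$ for every $n$.}

(ii) {\em If $[i,j]\subset[a,b]$, then $\rho(a,b)\leq\rho(i,j)$. Also $\rho(i,i)=r_n(i,i)=\dim V_i$.}

\medskip
{\em Proof.} Given a cut, $L$ maps $\bigoplus_jDU_j$ into $\bigoplus_{j>a}DC_j$. Its kernel thus has dimension at least $\sum_j\dim U_j-\sum_{j>a}\dim C_j$, which is $\dim V_a$ minus the capacity. Now (i) follows from (2). For (ii), extend a cut of $[i,j]$ by $U_l=C_l=V_l$ for $l<i$ and by $U_l=C_l=0$ for $l>j$. The last assertion is immediate.
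\qed

We call the chain {\em tight at level $n$} if $r_n(a,b)=\rho(a,b)$. In that case $r_n(a,b)$ is the noncommutative rank of $P_{ab}$, and the chain is tight at every multiple of $n$.

\section{Processes}

Fix a level $n$ and a chain of width at most $w$ on $[a,b]$. For a space $S$ of sequences $s=(s_a,\dots,s_b)$ with $s_j\in DV_j$, we denote by $S_j$ its projection to $DV_j$.

\no{4.1. Definition.} {\em Let $F^0\subset F^1\subset\cdots\subset DV_a$ and $G^0\subset G^1\subset\cdots\subset DV_b$ be $D$-subspaces. The process with these boundary conditions is defined by $S^{-1}=0$ and, for $t\geq0$, by
\begin{eqnarray*}
B^t_j&=&[S^{t-1}_{j-1}]\A_j\qquad(a<j\leq b),\\
S^t&=&\{s\mid s_a\in F^t,\ s_b\in G^t,\ s_j-s_{j-1}M_j\in DB^t_j\ \ (a<j\leq b)\}.
\end{eqnarray*}
A time $t\geq0$ is an event at the position $j$ if $S^t_j\neq S^{t-1}_j$. It is an event in an interval if it is an event at some position of that interval.}

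\medskip
We refer to the vectors $s_j-s_{j-1}M_j$ as the {\em increments} of $s$. By induction, $B^t_j$ and $S^t$ increase with $t$. In particular {\em there are at most $w$ events at each position}. When counting the events in an interval, we count each time only once.

\no{4.2. Lemma.} {\em Let $[p,q]\subset[a,b]$.}

(i) {\em The restrictions of the $S^t$ to $[p,q]$ form the process on $[p,q]$ with boundary conditions $S^t_p$ and $S^t_q$.}

(ii) {\em If $t$ is an event in $[p,q]$, but not at $p$ or at $q$, then $t\geq1$ and $t-1$ is an event in $[p,q]$.}

\medskip
{\em Proof.} (i) Let $s$ be a sequence on $[p,q]$ with $s_p\in S^t_p$, $s_q\in S^t_q$ and increments in the $DB^t_j$. Choose $s',s''\in S^t$ with $s'_p=s_p$ and $s''_q=s_q$. Using $s'$ to the left of $p$ and $s''$ to the right of $q$ extends $s$ to an element of $S^t$. Conversely, every element of $S^t$ restricts to such a sequence.

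(ii) If $t=0$, then $S^0_p=0$ and all $B^0_j=0$, so $S^0$ vanishes on $[p,q]$, contrary to the assumption. Suppose $t\geq1$ and $t-1$ is not an event in $[p,q]$. Then $B^t_j=B^{t-1}_j$ for $p<j\leq q$, and by (i) $S^t$ and $S^{t-1}$ have the same restriction. This is again a contradiction.
\qed

The process with $F^t=DV_a$ and $G^t=0$ for all $t$ will be called the {\em Wong process}. The next proposition is a version of the rank increment argument of [10], [11]. We need supports over $k$, taken separately at each position, so we give the proof.

\no{4.3. Proposition.} {\em Suppose the chain is not tight at level $n$ and its Wong process satisfies $S^t=S^{t-1}$ for some $t\geq0$. Then $r_{cn}(a,b)>r_n(a,b)$ for every integer $c>t$.}

\medskip
{\em Proof.} Put $B^i=\bigoplus_jB^i_j\subset E'$ and $\kappa=\dim_D{\rm Ker}\,L$. Then $S^i\subset DE$ is the inverse image of $DB^i$ under $L$.

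Let $U_j=[S^t_j]$, $C_a=V_a$, and $C_j=B^t_j=U_{j-1}\A_j$ for $j>a$. For $s\in S^t$ and $j>a$ we have $s_j\in s_{j-1}M_j+DC_j\subset DC_j$. Thus $U_j\subset C_j$ and we have a cut. If $DB^t\subset{\rm Im}\,L$, then
\[
\kappa+\sum_{j>a}\dim C_j=\dim_DS^t\leq\sum_j\dim U_j .
\]
By (2) the capacity would be at most $r_n(a,b)$, and the chain would be tight. Hence there is a least $u$ with $DB^u\not\subset{\rm Im}\,L$, and $1\leq u\leq t$.

If $s\in S^i$ and $\lambda\in k^\times$, then $(\lambda^{-j}(\theta_\lambda\ox{\rm id})s_j)_j$ is also in $S^i$. So $[S^i]$ is invariant under $(v_j)_j\mapsto(\lambda^{-j}v_j)_j$. Since $k$ is infinite, $[S^i]=\bigoplus_j[S^i_j]$. Writing $A_\nu=\bigoplus_jA_{j\nu}:E\to E'$, we get
\begin{equation}
B^{i+1}=\sum_\nu[S^i]A_\nu .
\end{equation}

We now specialize $X$. For $Y\in\M_n^d$ let $L(Y):k^n\ox E\to k^n\ox E'$ be the evaluation of $L$, and let $S^i(Y)$ be the inverse image of $k^n\ox B^i$ under $L(Y)$. Finitely many matrices over $k(\xi)$ are defined and keep their ranks on a dense open set. So there is a dense open $\Omega\subset\M_n^d$ such that, for $Y\in\Omega$ and $i\leq u$:
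\begin{itemize}
\item $\dim{\rm Ker}\,L(Y)=n\kappa$;
\item $S^i(Y)$ is spanned by the rows of the values at $Y$ of a fixed $D$-basis of $S^i$;
\item $k^n\ox B^i\subset{\rm Im}\,L(Y)$ if and only if $i<u$.
\end{itemize}
By density, a functional on $E$ which annihilates all $S^i(Y)$, $Y\in\Omega$, annihilates $[S^i]$. Put $A(Z)=\sum_\nu Z_\nu\ox A_\nu$. By (3), the vectors $sA(Z)$, with $s\in S^i(Y)$, $Y\in\Omega$ and $Z\in\M_n^d$, span $k^n\ox B^{i+1}$.

Consider the systems
\begin{equation}
s^0L(Y_0)=0,\qquad s^lL(Y_l)=s^{l-1}A(Z_l)\quad(1\leq l\leq i),
\end{equation}
where $Y_l\in\Omega$ and $Z_l\in\M_n^d$. We claim that for $i<u$ and fixed $Y_i$, the last components $s^i$ of the solutions of all these systems span $S^i(Y_i)$. This is clear for $i=0$. If it holds for $i-1$, then the possible right hand sides $s^{i-1}A(Z_i)$ span $k^n\ox B^i$. For $i<u$ they lie in the image of $L(Y_i)$, and their inverse images span $S^i(Y_i)$. This proves the claim.

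It follows that the possible vectors $s^{u-1}A(Z_u)$ span $k^n\ox B^u$. Hence, for a suitable choice of the $Y_l$ and $Z_l$, some solution of (4) with $i=u-1$ does not extend to a solution with $i=u$. Complete this choice arbitrarily to $Y_0,\dots,Y_{c-1}\in\Omega$ and $Z_1,\dots,Z_{c-1}$.

Let $Y\in\M_{cn}^d$ have the blocks $Y_l$ on the diagonal, the blocks $Z_l$ just above it, and zeros elsewhere. The kernel of $L(Y)$ is the solution space of (4) with $i=c-1$. Each increase of $i$ adds at most $n\kappa$ to the dimension of the solution space, and the step to $i=u$ adds less. So this kernel, which is isomorphic to that of $P_{ab}(Y)$, has dimension less than $cn\kappa$. The conclusion follows from (1) and (2).
\qed

\section{Counting the Events}

{\bf 5.1.} Define $c_0=0$ and, for $w\geq1$,
\begin{eqnarray*}
e_w&=&(w+1)c_{w-1}+w(w+2),\\
h_w&=&(w+1)(3e_w+1)+e_w,\\
c_w&=&2w(h_w+1).
\end{eqnarray*}
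These numbers are all $2^{O(w\log w)}$. We shall prove by induction on $w$ that, at a level where all chains of width at most $w$ are tight, a process on such a chain has at most $c_w$ events.

{\em In Lemmas 5.2 and 5.3 we assume that, at the given level, every process on a chain of width at most $w-1$ has at most $c_{w-1}$ events.} We consider a process on a chain of width at most $w$ on $[a,b]$. By 4.2(i), both lemmas also apply to subintervals.

\no{5.2. Lemma.} {\em If $\tau$ is not an event and $S^\tau_j\neq0$ for all $j\in[a,b]$, then there are at most $e_w$ events after $\tau$.}

\medskip
{\em Proof.} Put $U_j=[S^\tau_j]\neq0$ and, for $j>a$, $C_j=B^\tau_j=U_{j-1}\A_j$. As in 4.3, $U_j\subset C_j$. The sequences with $s_a=0$ and increments in the $DC_j$ form a space of dimension $\sum_{j>a}\dim C_j$. Those which also satisfy $s_b=0$ form a subspace of codimension at most $w$, and belong to $S^\tau$. Hence
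\[
\sum_{a<j\leq b}\dim C_j-w\leq\sum_{a<j<b}\dim U_j .
\]
So $U_j\neq C_j$ for at most $w$ positions strictly between $a$ and $b$. Remove these positions, as well as $a$ and $b$. They account for at most $w(w+2)$ events, and what remains is a union of at most $w+1$ intervals. It suffices to show that each of these intervals $[p,q]$ has at most $c_{w-1}$ events after $\tau$.

For $a<j<b$ and $v\in DU_j$, the sequence equal to $v$ at $j$ and to $0$ elsewhere belongs to $S^\tau$. Indeed its only nonzero increments are $v\in DC_j$ and $-vM_{j+1}\in DC_{j+1}$. Thus $S^\tau_j=DU_j$.

For $p<j\leq q$ we have $U_{j-1}\A_j=U_j$, so the spaces $V_j/U_j$ form a chain on $[p,q]$ of width at most $w-1$. Let $\bar S^t$ be the image in this chain of $S^{\tau+1+t}$, for $t\geq-1$. Then $\bar S^{-1}=0$. From time $\tau$ on, the allowed increments on $[p,q]$ include the $DU_j$, and the boundary conditions in 4.2(i) include $DU_p$ and $DU_q$. The conditions defining the restricted process therefore depend only on the image of a sequence in the quotient chain. Since supports also pass to the quotient, $(\bar S^t)$ is a process. Its events are the events in $[p,q]$ after $\tau$, shifted by $\tau+1$, so there are at most $c_{w-1}$ of them.
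\qed

The next lemma removes the assumption that $\tau$ is not an event.

\no{5.3. Lemma.} {\em If $S^\tau_j\neq0$ for all $j\in[a,b]$, then there are at most $h_w$ events $t\geq\tau$.}

\medskip
{\em Proof.} We first prove the following assertion.

\medskip
$(*)$ {\em Let $J$ consist of $3e_w+1$ consecutive times, all at least $\tau$ and all events in an interval $I$. Then there is a nonempty interval $I'\subset I$ such that every position of $I'$ has an event in $J$, and every $t$ with $\tau\leq t<\min J$ is an event in $I'$.}

\medskip
The positions of $I$ having an event in $J$ fall into maximal intervals, which we call components. Suppose a component $[p,q]$ contains no endpoint of $I$. Then $p-1$ and $q+1$ have no event in $J$. By 4.2(ii), applied to $[p-1,q+1]$, the events of this component in $J$ form an initial segment of $J$. Among such components keep one with the longest initial segment, and keep also the components containing an endpoint of $I$.

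We have kept at most three components, and their events cover $J$. One of them, $I'$, thus has more than $e_w$ events in $J$. If some $t$ with $\tau\leq t<\min J$ were not an event in $I'$, this would contradict Lemma 5.2. This proves $(*)$.

Now suppose that the first $(w+1)(3e_w+1)$ times starting from $\tau$ are all events. Divide them into consecutive blocks $J_0,\dots,J_w$ of length $3e_w+1$. Applying $(*)$ to $J_w,J_{w-1},\dots,J_0$ in turn gives nonempty intervals $I_w\supset I_{w-1}\supset\dots\supset I_0$ such that every position of $I_i$ has an event in $J_i$. A position of $I_0$ then has $w+1$ events, which is impossible. So one of these times is not an event, and by Lemma 5.2 at most $e_w$ events follow it.
\qed

It remains to control the positions where the process is still zero. This is where tightness is used.

\no{5.4. Lemma.} {\em Suppose all chains of width at most $w$ are tight at level $n$, and consider a process at this level on such a chain on $[a,b]$. Let $0\leq\tau<\tau'$, and suppose no time in $(\tau,\tau']$ is an event at $a$ or at $b$. If $a<j\leq b$ and $S^{\tau'}_j\neq0$, then $S^{\tau+1}_i\neq0$ for all $a<i\leq j$.}

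\medskip
{\em Proof.} Put $F=S^\tau_a=S^{\tau'}_a$ and $G=S^\tau_b=S^{\tau'}_b$, and let
\[
R=[F]\A_{a+1}=B^{\tau+1}_{a+1},\qquad H=(DR)P_{a+1,j}.
\]
Suppose $H$ contains a nonzero vector $yP_{a+1,j}$, with $y\in DR$, which $P_{jb}$ maps into $G$. Then the sequence $s_a=0$, $s_i=yP_{a+1,i}$ $(i>a)$ belongs to $S^{\tau+1}$ and is nonzero at all $a<i\leq j$, as required. We assume there is no such vector and prove $S^{\tau'}_j=0$.

The chain on $[a+1,j]$ with spaces $R,V_{a+2},\dots,V_j$ is tight. So it has a cut $(U_i,C_i)$ of capacity $\dim_DH$. Let ${\cal P}$ be the space of sequences $(s_{a+1},\dots,s_j)$ with $s_{a+1}\in DR$ and increments in the $DC_i$. It has dimension $\sum_i\dim C_i$. The kernel of the map $s\mapsto s_j$ on ${\cal P}$ contains $\bigoplus_iDU_i$, and its image contains $H$. These two dimensions add up to $\dim_D{\cal P}$, so both inclusions are equalities.

Put $U_i=C_i=0$ for $i>j$. We show by induction on $t\leq\tau'$ that $S^t_i\subset DU_i$ for all $i>a$. This is clear for $t=-1$. If it holds for $t-1$, then $B^t_i\subset C_i$ for all $i>a$, where for $i=a+1$ we use $S^{t-1}_a\subset F$. Let $s\in S^t$. Since $s_a\in F$, we have $s_{a+1}\in DR$, so the restriction of $s$ to $[a+1,j]$ is in ${\cal P}$. Hence $s_j\in H$. The increments after $j$ are zero, so $s_jP_{jb}=s_b\in G$. By assumption $s_j=0$. Therefore $s_i\in DU_i$ for all $i>a$, which completes the induction. Since $U_j=0$, we get $S^{\tau'}_j=0$.
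\qed

\no{5.5. Proposition.} {\em If all chains of width at most $w$ are tight at level $n$, then every process at this level on such a chain has at most $c_w$ events.}

\medskip
{\em Proof.} The case $w=0$ is trivial. By induction the assertion holds for $w-1$, so Lemma 5.3 is available. At most $2w$ times are events at $a$ or $b$, and by 4.2(ii) the first event of the process is one of them.

Let $\tau$ be one of these times, and let $\tau'>\tau$ be such that $(\tau,\tau']$ contains none of them. If there are events in $(\tau,\tau']$, they take place in $[a+1,j]$, where $j$ is the last position with $S^{\tau'}_j\neq0$. By Lemma 5.4, $S^{\tau+1}$ is nonzero at all positions of this interval. By Lemma 5.3 there are at most $h_w$ such events. The total is thus at most $2w(h_w+1)$.
\qed

\section{The Rank Theorem}

{\bf 6.1. Lemma.} {\em Suppose all chains of width at most $w-1$ are tight at level $n$. If a chain of width at most $w$ on $[a,b]$ is not tight at level $n$, and $r_n(a,b)<r_n(a,b-1)$, then
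\[
r_{(h_w+1)n}(a,b)>r_n(a,b).
\]}

{\em Proof.} There is $y\in DV_a$ with $yP_{ab}=0$ and $yP_{a,b-1}\neq0$. So the Wong process has $S^0_j\neq0$ for all $j\in[a,b-1]$, and it has no event at $b$. By Proposition 5.5 for $w-1$, Lemma 5.3 applies, and there are at most $h_w$ events. Thus $S^t=S^{t-1}$ for some $t\leq h_w$, and we apply Proposition 4.3.
\qed

Define $n_0=1$ and $n_w=n_{w-1}(h_w+1)^{w^2(w+1)}$. Then $n_w=2^{O(w^5\log w)}$.

\no{6.2. Theorem.} {\em Let $w\geq1$. Every chain of width at most $w$ is tight at level $n_w$ and at every level $n\geq wn_w$. Thus a product of any number of linear matrices, each with at most $w$ rows and columns, attains its noncommutative rank on $\M_n$ for all these $n$.}

\medskip
{\em Proof.} Chains of width $0$ are tight at every level. By induction we may assume that all chains of width at most $w-1$ are tight at level $n_{w-1}$. All chains below have width at most $w$. Put $c=h_w+1$. We shall prove:

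\medskip
$(**)$ {\em Let $1\leq\sigma\leq w$ and let $n$ be a multiple of $n_{w-1}$. If all chains with $\rho>\sigma$ are tight at level $n$, then all chains with $\rho=\sigma$ are tight at level $n'=nc^{w(w+1)}$.}

\medskip
No chain has $\rho>w$, and a chain with $\rho=0$ is tight at every level. So applying $(**)$ for $\sigma=w,\dots,1$ gives tightness at level $n_w$.

Take a chain on $[a,b]$ with $a<b$ and $\rho(a,b)=\sigma$. By 3.3(ii) all its subintervals have $\rho\geq\sigma$. Define $a=a_0<a_1<\dots<a_l=b$ by letting $a_{i+1}$ be the least $j>a_i$ with $\rho(a_i,j)=\sigma$, or $b$ if there is no such $j$. For $a_i\leq j<a_{i+1}$, the interval $[a_i,j]$ is a point or has $\rho>\sigma$. It is therefore tight at every multiple of $n$.

Fix $i<l$ and write $p=a_i$, $p'=a_{i+1}$, $q=a_{\min(i+2,l)}$. We show that $[p,j]$ is tight at level $n'$ for all $p\leq j\leq q$. Let
\[
\Lambda=\{p',q\}\cup\{j\mid p'<j<q,\ \rho(p',j)<\rho(p',j-1)\}.
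\]
This set has at most $w+1$ elements and does not depend on the level. Let $N$ be a multiple of $n$, and suppose $j\leq q$ is the least position for which $[p,j]$ is not tight at level $N$. Then $j\geq p'$, and
\[
r_N(p,j)<\rho(p,j)\leq\rho(p,j-1)=r_N(p,j-1).
\]
So $M_j$ is not injective on the image of $P_{p,j-1}$. If $p'<j<q$, it is then not injective on the larger image of $P_{p',j-1}$, and tightness gives $\rho(p',j)<\rho(p',j-1)$. Thus $j\in\Lambda$ in all cases. By Lemma 6.1, replacing $N$ by $cN$ strictly increases the integer $\sum_{j'\in\Lambda}r_N(p,j')$. This integer lies between $0$ and $w(w+1)$, so at level $n'$ all the intervals $[p,j]$ are tight.

If $l=1$, this proves $(**)$. Otherwise, for $0\leq i\leq l-2$ we have
\[
r_{n'}(a_i,a_{i+1})=r_{n'}(a_i,a_{i+2})=\sigma .
\]
Hence $P_{a_{i+1},a_{i+2}}$ is injective on the image of $P_{a_i,a_{i+1}}$, which contains the image of $P_{a,a_{i+1}}$. It follows that $r_{n'}(a,a_{i+2})=r_{n'}(a,a_{i+1})$ for all these $i$. Thus $r_{n'}(a,b)=r_{n'}(a,a_1)=\sigma$, which proves $(**)$.

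Finally let $n\geq wn_w$ and $\rho=\rho(a,b)\geq1$. Take the direct sum of $\lfloor n/n_w\rfloor$ copies of a tuple of size $n_w$ on which $P_{ab}$ has rank $\rho n_w$, and pad it with zeros to size $n$. By (1),
\[
r_n(a,b)>\rho\,\frac{n-n_w}{n}\geq\rho-1 .
\]
Since $r_n(a,b)$ is an integer not exceeding $\rho$, it equals $\rho$.
\qed

Let $f=\sum_uf_uu$ be homogeneous of degree $m$. Its {\em width} is the largest rank of the coefficient matrices $(f_{uv})_{|u|=j,\,|v|=m-j}$, for $0\leq j\leq m$. By Nisan's theorem [15], a nonzero $f$ of degree $m\geq1$ is the product $P_{0m}$ of a chain of this width with $V_0=V_m=k$. The theorem therefore has the following consequence.

\no{6.3. Corollary.} {\em A polynomial which has a nonzero homogeneous component of width at most $w$ is not an identity of $\M_{n_w}$. In particular, every nonzero homogeneous identity of $\M_n$, of any degree and in any number of variables, has width $\Omega((\log n/\log\log n)^{1/5})$.}

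\medskip
Call a matrix over $\kx$ {\em homogeneous} if its entries are homogeneous of one common degree.

\no{6.4. Corollary.} {\em A semigroup generated by finitely many homogeneous $q\times q$ matrices over $\kx$ is mapped injectively into $\M_{qn}\ox k(\xi)$ by evaluation at the generic matrices, for a suitable $n$.}

\medskip
{\em Proof.} Each generator of positive degree is a product of linear matrices. Let $w\geq q$ bound the sizes of all these factors. Constant factors can be absorbed into a neighboring linear one, so each entry of each element of the semigroup is homogeneous of width at most $w$. The homogeneous components of the difference of two such entries have width at most $2w$. Apply Corollary 6.3 with $n=n_{2w}$.
\qed

\no{6.5. Remark.} The linear forms in Theorem 6.2 cannot be replaced by affine ones. The elementary $3\times3$ matrices satisfy $E_{ij}(f)E_{ij}(g)=E_{ij}(f+g)$ and, for distinct $i,j,l$,
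\[
E_{ij}(f)E_{jl}(g)E_{ij}(-f)E_{jl}(-g)=E_{il}(fg).
\]
So every polynomial, and in particular every identity, is an entry of a product of $3\times3$ affine matrices ([4]). We do not expect the bound on $n_w$ to be close to optimal.

\section{Sums of Products}

In this section no homogeneity is assumed. Fix $\delta\geq1$ and take the level $n=\lfloor\delta/2\rfloor+1$. By 2.2(ii), $g(X)\neq0$ for every nonzero $g$ of degree at most $\delta$.

\no{7.1.} For a word $u$, let $\p_u$ be the linear map on $\kx$ which sends a word $uv$ to $v$, and sends the words not beginning with $u$ to $0$. We write $\p_\nu$ for $\p_{x_\nu}$. Then $\p_\nu(gh)=(\p_\nu g)h+g(0)\p_\nu h$. Define a $D$-linear operator on $D\ox_k\kx$ by
\[
T(a\ox g)=\sum_\nu aX_\nu\ox\p_\nu g,
\]
so that
\[
T^e(1\ox g)=\sum_{|u|=e}u(X)\ox\p_ug .
\]
The {\em degree} of a nonzero $y\in D\ox\kx$ is the largest degree of a polynomial in its support $[y]$. The operator $T$ lowers degrees, and vectors of distinct degrees are linearly independent over $D$.

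If $g$ has homogeneous components $g_i$ and $e\geq\deg g$, then for every polynomial $Q$
\begin{equation}
T^e(1\ox gQ)=\sum_ig_i(X)\,T^{e-i}(1\ox Q).
\end{equation}
This is immediate when $g$ is a word, and follows in general by linearity.

\no{7.2. Lemma.} {\em Let $v$ be an identity of $\M_{n+n'}$, where $n'\geq0$, and let $v'\in[T^e(1\ox v)]$. Then $v'(0)=0$, and $v'$ is an identity of $\M_{n'}$ if $n'\geq1$.}

\medskip
{\em Proof.} We have $v'=\sum_{|u|=e}\varphi(u(X))\,\p_uv$ for some $k$-linear $\varphi:D\to k$. Thus $v'(0)=\varphi(v_e(X))$, where $v_e$ is the homogeneous component of degree $e$. This is zero because $v$ is an identity of $\M_n$.

The upper right block of the value of $v$ at the matrices
$\left(\begin{array}{cc}Y_\nu&Z_\nu\\0&Y'_\nu\end{array}\right)$,
where $Y\in\M_n^d$ and $Y'\in\M_{n'}^d$, is
\[
\sum_{u,\nu}u(Y)\,Z_\nu\,(\p_\nu\p_uv)(Y').
\]
It vanishes for all $Z$. Taking matrix units for the $Z_\nu$ and rescaling $Y$, we get
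\[
\sum_{|u|=e}u(Y)\ox(\p_\nu\p_uv)(Y')=0
\]
for all $\nu$, $Y$ and $Y'$. The same then holds with $X$ in place of $Y$. Applying $\varphi$ gives $(\p_\nu v')(Y')=0$. Hence $v'=\sum_\nu x_\nu\p_\nu v'$ is an identity of $\M_{n'}$.
\qed

Let $P=g^{(1)}\cdots g^{(m)}$ be a nonzero product of polynomials of degree at most $\delta$. Put $Q_j=g^{(j)}\cdots g^{(m)}$ and $Q_{m+1}=1$. We denote by ${\cal N}(P)$ the $k$-span of the polynomials $gQ_j$ with $\deg g<\delta$ and $1\leq j\leq m+1$. We denote by ${\cal M}(P)$ the $D$-span of the vectors $T^e(1\ox P)$, $e\geq0$.

\no{7.3. Lemma.} (i) {\em ${\cal N}(P)$ contains $P$ and is invariant under all $\p_\nu$.}

(ii) {\em ${\cal M}(P)$ contains $1\ox1$, and contains $T^\delta(1\ox v)$ for every $v\in{\cal N}(P)$.}

\medskip
{\em Proof.} (i) We have $P=Q_1$. The product rule and descending induction on $j$ give $\p_\nu Q_j\in{\cal N}(P)$. A second use of the product rule gives $\p_\nu(gQ_j)\in{\cal N}(P)$.

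(ii) Let $g=g^{(1)}\cdots g^{(j-1)}$ and $e=\deg g$. By (5),
\[
T^e(1\ox P)=\Big(\sum_ig_i(X)\,T^{e-i}\Big)(1\ox Q_j).
\]
The expression in parentheses belongs to the polynomial ring $D[T]$, with $T$ central. Its constant term $g_e(X)$ is the product of the values of the top homogeneous components of $g^{(1)},\dots,g^{(j-1)}$. These are nonzero elements of the division ring $D$, so $g_e(X)\neq0$. The expression is therefore invertible modulo every power of $T$. Since some power of $T$ annihilates $1\ox Q_j$, we get $1\ox Q_j\in{\cal M}(P)$ for all $j$. This includes $1\ox1$, and the remaining assertion follows from (5).
\qed

\no{7.4. Theorem.} {\em Let $f=P_1+\dots+P_K\neq0$, where each $P_i$ is a product of any number of polynomials of degree at most $\delta$. Then $f$ is not an identity of the matrices of size $K(\lfloor\delta/2\rfloor+1)$.}

\medskip
{\em Proof.} We may assume that all $P_i$ are nonzero. Put ${\cal N}=\sum_i{\cal N}(P_i)$ and ${\cal M}=\sum_i{\cal M}(P_i)$. The space ${\cal M}$ is finite-dimensional over $D$ and invariant under $T$, and ${\cal M}/T{\cal M}$ is spanned by the $K$ vectors $1\ox P_i$. Hence
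\begin{equation}
\dim_D({\cal M}\cap{\rm Ker}\,T)\leq K .
\end{equation}

Suppose $f$ is an identity of $\M_{Kn}$, and put $v_0=f$. Assume that $0\leq i<K$ and that $v_i\in{\cal N}$ is a nonzero identity of $\M_{(K-i)n}$. Then $\deg v_i>\delta$, so $\p_uv_i\neq0$ for some word $u$ of length $\delta$. The elements $u(X)$ with $|u|=\delta$ are linearly independent over $k$. Thus $T^\delta(1\ox v_i)\neq0$.

Let $y_i$ be the last nonzero vector in the sequence $T^e(1\ox v_i)$, $e\geq0$. By Lemma 7.3, $y_i\in{\cal M}\cap{\rm Ker}\,T$ and $[y_i]\subset{\cal N}$. By Lemma 7.2, the polynomials in $[y_i]$ have no constant term. So
\[
0<\deg y_i<\deg v_i .
\]
If $i+1<K$, choose a nonzero $v_{i+1}\in[y_i]$. It has degree at most $\deg y_i$, and by Lemma 7.2 it is an identity of $\M_{(K-i-1)n}$. So the construction continues.

We obtain $K+1$ vectors $y_0,\dots,y_{K-1},1\ox1$ in ${\cal M}\cap{\rm Ker}\,T$ with strictly decreasing degrees. They are linearly independent over $D$, which contradicts (6).
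\qed

Consider a circuit with at most $s$ gates and at most $s$ wires, whose product gates have two inputs. Suppose every sum gate other than the output computes a polynomial of degree at most $\delta$. The circuit then computes a sum of at most $s$ products as in Theorem 7.4, of total degree at most $2^s$. The Schwartz--Zippel lemma, applied to a nonzero entry of its generic value, gives the following.

\no{7.5. Corollary.} {\em Evaluate such a circuit on matrices of size $s(\lfloor\delta/2\rfloor+1)$, with entries chosen independently and uniformly from a set of $2^{s+1}$ field elements. If the circuit computes a nonzero polynomial, the value is nonzero with probability at least $1/2$. In particular, $\Sigma\Pi^*\Sigma$ circuits with arbitrary affine forms at the bottom have a randomized polynomial-time black-box identity test, using $s\times s$ matrices.}

\end{document}
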